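\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Fractional multiplicative processes as sums of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $b$-adic multiplicative cascade with weights $\pm b^{-H}$ generates a martingale $(B_n)$ of continuous functions on $[0,1]$. Barral and Mandelbrot proved that for $H\in(1/2,1]$ it converges to a function whose pointwise H\"older exponent is $H$ everywhere and whose graph has dimension $2-H$. They also obtained Brownian limits for $H\le 1/2$ and for $H\searrow 1/2$. We give short proofs of all these results. We write $B_n$ as a weighted sum of random walks whose steps are bounded martingale differences with constant conditional variance. For $H>1/2$, one tail inequality and a union bound show that this sum converges absolutely in H\"older norm. The exponent and the dimension are then obtained by counting the $b$-adic intervals that fit in a given interval. The Brownian limits are all cases of one statement about such sums. No moment recursion is needed.
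\end{abstract}

\maketitle

\section{Introduction and results}

Multiplicative cascades with positive weights go back to Mandelbrot's work on turbulence \cite{M} and to Kahane and Peyri\`ere \cite{KP}. Once the weights may be negative, one looks for a limit among continuous functions rather than measures. Barral and Mandelbrot \cite{BM} settled the case of weights with constant modulus, and general signed or complex weights were studied afterwards in \cite{BJM1,BJM2,BJ,Jin}. The purpose of this note is to give simpler proofs of the three theorems of \cite{BM}. We work directly in an arbitrary base $b\ge2$.

Let $T_n=\{0,\dots,b-1\}^n$ and $T=\bigcup_{n\ge0}T_n$. For $w\in T_n$ put $|w|=n$, $t_w=\sum_{k=1}^n w_kb^{-k}$ and $I_w=[t_w,t_w+b^{-n}]$. We call $I_w$ a \emph{cell} of generation $n$, and a union of consecutive cells of generation $n$ is a \emph{block} of generation $n$. The length of an interval $J$ is $|J|$, and the increment of a function $f$ over $J$ is $\Delta f(J)$.

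Fix $H\in[-\infty,1]$ and set $m=b^{H-1}\in[0,1]$. Attach to the nonempty words independent signs $\epsilon(w)\in\{-1,1\}$ of mean $m$, and let
$$
\beps(w)=\prod_{k=1}^{|w|}\epsilon(w_1\cdots w_k),\qquad \mathcal F_n=\sigma\big(\epsilon(w):1\le |w|\le n\big).
$$
For finite $H$, let $B_n$ be the continuous function on $[0,1]$ that vanishes at $0$, is affine on the cells of generation $n$, and satisfies
$$
\Delta B_n(I_w)=b^{-nH}\beps(w)\qquad(w\in T_n).
$$
Thus $B_0$ is the identity function $\Id$. Let $B_n(w)$ be the function built in the same way from the signs $\epsilon(wu)$, $u\neq\emptyset$. Comparing increments gives, for $w\in T_p$ and $t\in I_w$,
\begin{equation}\label{scaling}
B_{p+n}(t)-B_{p+n}(t_w)=\beps(w)\,b^{-pH}B_n(w)\big(b^p(t-t_w)\big).
\end{equation}

Our proofs use an additive description of $B_n$. If $w^-$ is the word $w$ without its last letter, define
$$
\eta(w)=\beps(w)-m\beps(w^-)=\beps(w^-)\big(\epsilon(w)-m\big).
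$$
For $n\ge1$ let $U_n$ be the interpolated random walk that vanishes at $0$, is affine on the cells of generation $n$, and has increments $\Delta U_n(I_w)=b^{-n/2}\eta(w)$, $w\in T_n$. Since $\Delta B_{n-1}(I_w)=b^{-nH}m\beps(w^-)$ for $w\in T_n$, we have
\begin{equation}\label{sum}
B_n=\Id+\sum_{k=1}^n b^{k(1/2-H)}\,U_k .
\end{equation}
List the nonempty words by increasing length, in any fixed order within each length. Given the signs attached to the words listed before $w$, the value of $\beps(w^-)$ is known and $\epsilon(w)$ still has its original law. Therefore:
\begin{equation}\label{md}
\begin{gathered}
\text{\it in this order, the $\eta(w)$ are martingale differences,}\\
\text{\it bounded by $2$, with conditional variance $1-m^2$.}
\end{gathered}
\end{equation}
In particular $(B_n)$ is a martingale with mean $\Id$. With $r=b^{1-2H}$, orthogonality gives
\begin{equation}\label{var}
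v_n:=\E\big(B_n(1)^2\big)=1+(1-m^2)\sum_{k=1}^n r^k=1+\Big(r-\frac1b\Big)\sum_{k=0}^{n-1}r^k .
\end{equation}
The transition at $H=1/2$ can be read on (\ref{sum}): the weights are summable exactly when $H>1/2$.

We write $\|f\|_\alpha=\sup_{s\neq t}|f(t)-f(s)|/|t-s|^\alpha$. On functions vanishing at $0$ this is a complete norm, it is nondecreasing in $\alpha\in(0,1]$, and it dominates the uniform norm. Convergence in law of processes takes place in $\mathcal C([0,1])$, and Brownian motion means standard Brownian motion on $[0,1]$.

\medskip
\noindent{\it The case $H\in(1/2,1]$.}

\smallskip
The main theorem of \cite{BM} is the following. It is stated there with uniform convergence; our proof gives convergence in H\"older norm at no extra cost.

\begin{theorem}\label{main}
Let $H\in(1/2,1]$. There is a random continuous function $B$ with mean $\Id$ such that, for every $\alpha\in(0,H)$, $\|B_n-B\|_\alpha\to0$ almost surely and in $L^q$ for all $q\ge1$. Let $B(w)$ be the corresponding limit of $B_n(w)$. Almost surely:
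\begin{enumerate}
\item for all $p\ge0$, $w\in T_p$ and $t\in I_w$,
\begin{equation}\label{scalingB}
B(t)-B(t_w)=\beps(w)\,b^{-pH}B(w)\big(b^p(t-t_w)\big);
\end{equation}
\item $B$ is $\alpha$-H\"older continuous for every $\alpha\in(0,H)$, and for every $t\in[0,1]$
$$
\liminf_{s\to t,\ s\ne t}\frac{\log|B(s)-B(t)|}{\log|s-t|}=H;
$$
\item the graph of $B$ has Hausdorff dimension and box dimension $2-H$.
\end{enumerate}
\end{theorem}

For $H\in(1/2,1)$ write $B_H$ for $B$. By (\ref{var}),
$$
\sigma_H^2:=\E\big(B_H(1)^2\big)=\lim_{n\to\infty}v_n=\frac{b-1}{b-b^{2-2H}}>1 .
$$

\begin{theorem}\label{cltH}
As $H\searrow1/2$, $B_H/\sigma_H$ converges in law to Brownian motion.
\end{theorem}

\begin{remark}
In \cite{BM}, convergence and H\"older continuity take four steps: an induction on the moments of $B_n(1)$, a maximal inequality for the increments, a chaining argument, and a second induction for the moments of the uniform norm. Lemma~\ref{walk} replaces all four. The pointwise exponent is obtained there from negative moments of $B(1)$, which come from Fourier estimates. Lemma~\ref{runs} needs only $\E(B(1))=1$.

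For the Hausdorff dimension we keep the plan of \cite{BM}: Fourier decay, a bounded density, then an energy integral. The rescaling argument in Lemma~\ref{fourier} is theirs. We apply it to an arbitrary increment $B(t)-B(s)$ rather than to $B(1)$, and this removes the decomposition of $[s,t]$ into cells of infinitely many generations.
\end{remark}

\noindent{\it The case $H\in[-\infty,1/2]$.}

\smallskip
For finite $H\le1/2$ let $X_n=B_n/\tau_n$, where
$$
\tau_n^2=\begin{cases}
\Big(1+\dfrac{b-1}{b^{2-2H}-b}\Big)\,b^{n(1-2H)}&\text{if }H<1/2,\\[2mm]
(1-1/b)\,n&\text{if }H=1/2.
\end{cases}
$$
By (\ref{var}), $\tau_n^2\sim v_n$. For $H=-\infty$ we have $m=0$ and $\eta=\beps$, and we let $X_n=U_n$. These are the normalizations of \cite{BM}.

\begin{theorem}\label{cltn}
Let $H\in[-\infty,1/2]$. As $n\to\infty$, $X_n$ converges in law to Brownian motion.
\end{theorem}

\begin{remark}
For finite $H$, Theorems~\ref{cltH} and~\ref{cltn} are proved in \cite{BM} by two inductions that identify the limits of all the moments. Here both follow from Proposition~\ref{clt}, which uses only (\ref{md}) and the size of the weights in (\ref{sum}).
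\end{remark}

\subsection*{A link with other work on cascades and trees}
The closest precedent for our use of (\ref{sum}) is due to Barral, Jin and Mandelbrot \cite[Section 3]{BJM1}. They treat the difference of two consecutive approximations, conditionally on the past, as a sum of independent centered variables, and they bound its maximum on the $b$-adic grid. H\"older regularity then requires a separate chaining argument. We instead estimate each difference in H\"older norm, much as in the L\'evy--Ciesielski construction of Brownian motion. The papers \cite{BJM2}, \cite{BJ} and \cite{Jin} treat, respectively, convergence and limit theorems, pointwise exponents, and graph dimensions for far more general weights. We do not recover that generality, since (\ref{md}) depends on the modulus of the weights being constant.

The signs $\beps(w)$ form the broadcast process on a tree \cite{EKPS}, and $H=1/2$ is the threshold $bm^2=1$ in the limit theorems of Kesten and Stigum \cite{KS}. Listing the vertices of a tree to produce a martingale is a standard device; see for instance \cite{Guyon}. Lemma~\ref{runs} combines the consecutive-intervals argument of \cite{DEK}, also used in \cite{BM}, with the easy half of the estimate for the longest run in coin tossing \cite{ER}.

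From the literature we use four textbook facts, each stated where it is applied: the Azuma--Hoeffding inequality, two bounds on dimension, and Kolmogorov's tightness criterion. Section~\ref{s2} contains the whole proof of Theorem~\ref{main}. Sections~\ref{s3} and~\ref{s4} deal with Theorems~\ref{cltn} and~\ref{cltH}.

\section{Proof of Theorem~\ref{main}}\label{s2}

The Azuma--Hoeffding inequality \cite{Az,Hoe} says that martingale differences $d_1,\dots,d_N$ with $|d_l|\le\beta_l$ satisfy $\PP(|\sum d_l|>y)\le2\exp(-y^2/(2\sum\beta_l^2))$ for $y>0$. By (\ref{md}), for every finitely supported family of real numbers $(a_w)$ and every $x>0$,
\begin{equation}\label{azuma}
\PP\Big(\Big|\sum_wa_w\eta(w)\Big|>x\Big(\sum_wa_w^2\Big)^{1/2}\Big)\le2e^{-x^2/8}.
\end{equation}
Both this bound and the next lemma hold for every $H\in[-\infty,1]$.

\begin{lemma}\label{walk}
There is a random variable $R$, with finite moments of all orders, such that
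$$
\|U_n\|_\alpha\le3R\sqrt n\;b^{n(\alpha-1/2)}\qquad\text{for all }n\ge1\text{ and }\alpha\in[1/2,1].
$$
\end{lemma}

\begin{proof}
Let $R$ be the supremum of $|\Delta U_n(J)|/\sqrt{n|J|}$ over all $n\ge1$ and all blocks $J$ of generation $n$. There are at most $b^{2n}$ such blocks, and for each of them $\Delta U_n(J)$ has the form $\sum a_w\eta(w)$ with $\sum a_w^2=|J|$. So (\ref{azuma}) gives
$$
\PP(R>x)\le2\sum_{n\ge1}\big(b^2e^{-x^2/8}\big)^n=O\big(e^{-x^2/8}\big)\qquad(x\to\infty),
$$
and all the moments of $R$ are finite. Now consider the inequality
$$
|\Delta U_n(J)|\le R\sqrt n\;b^{-n/2}\,(b^n|J|)^\alpha .
$$
If $J$ is a block of generation $n$, it holds with exponent $1/2$, hence with exponent $\alpha$ because $b^n|J|\ge1$. If $J$ lies in one cell of generation $n$, where $U_n$ is affine, it holds with exponent $1$, hence with exponent $\alpha$ because $b^n|J|\le1$. Every interval splits into at most three intervals of these two kinds.
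\end{proof}

\noindent{\it Proof of Theorem~\ref{main}: convergence, H\"older continuity and property 1.}

It suffices to take $\alpha\in[1/2,H)$. By (\ref{sum}) and Lemma~\ref{walk},
$$
\sum_{k>n}\|B_k-B_{k-1}\|_\alpha\le3R\sum_{k>n}\sqrt k\;b^{-k(H-\alpha)} .
$$
The right-hand side is $R$ times a deterministic sequence tending to $0$. Hence $B_n$ converges for $\|\cdot\|_\alpha$, almost surely and in every $L^q$. The limit $B$ is $\alpha$-H\"older continuous and has mean $\Id$. Letting $n\to\infty$ in (\ref{scaling}), for each of the countably many words $w$, gives (\ref{scalingB}).\qed

\medskip
If $H=1$ then $B=\Id$, and properties 2 and 3 are clear. In the rest of this section $H\in(1/2,1)$. Put $Z=B(1)$ and $Z(w)=B(w)(1)$. For each $n$, the functions $B(w)$, $w\in T_n$, are independent copies of $B$ and are independent of $\mathcal F_n$. By (\ref{scalingB}),
\begin{equation}\label{cell}
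\Delta B(I_w)=\beps(w)\,b^{-nH}Z(w)\qquad(w\in T_n).
\end{equation}

\begin{lemma}\label{runs}
There is an integer $K\ge1$ such that, almost surely, for all large $n$, every block made of $Kn$ cells of generation $n$ contains one of these cells $I$ with $|\Delta B(I)|\ge b^{-nH}$.
\end{lemma}

\begin{proof}
Since $\E(Z)=1$, the number $\rho=\PP(|Z|<1)$ is less than $1$. Choose $K$ with $b\rho^K<1$. By (\ref{cell}), the property fails at generation $n$ with probability at most $b^n\rho^{Kn}$. This is summable, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{lemma}\label{fourier}
There are constants $c,C>0$ such that, for $0\le s<t\le1$ and $\xi\in\mathbb R$,
$$
\big|\E\, e^{i\xi(B(t)-B(s))}\big|\le C\exp\big(-c\,(t-s)|\xi|^{1/H}\big).
$$
\end{lemma}

\begin{proof}
Let $\varphi(\xi)=\E\, e^{i\xi Z}$. Near $0$ we have $|\varphi(\xi)|^2=1-\mathrm{Var}(Z)\xi^2+o(\xi^2)$, and $\mathrm{Var}(Z)=\sigma_H^2-1>0$. So there are $\delta,\kappa>0$ such that $|\varphi(\xi)|\le e^{-\kappa}$ whenever $\delta\le|\xi|\le b^H\delta$.

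Given $|\xi|\ge\delta$, take $n\ge0$ with $\delta\le b^{-nH}|\xi|<b^H\delta$, and cut $[s,t]$ along the cells of generation $n$. By (\ref{scalingB}), the increments of $B$ over the pieces are independent conditionally on $\mathcal F_n$. At least $b^n(t-s)-2$ pieces are whole cells. By (\ref{cell}), each of these contributes to the conditional characteristic function a factor $\varphi(\pm b^{-nH}\xi)$, of modulus at most $e^{-\kappa}$. Hence
$$
\big|\E\, e^{i\xi(B(t)-B(s))}\big|\le e^{2\kappa}e^{-\kappa b^n(t-s)} .
$$
As $b^{n+1}>|\xi/\delta|^{1/H}$, this is the claim with $C=e^{2\kappa}$ and $c=\kappa b^{-1}\delta^{-1/H}$. For $|\xi|<\delta$ the claimed bound exceeds $1$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{main}: properties 2 and 3.}

2. H\"older continuity of every order $\alpha<H$ shows that the lower limit is at least $H$ at every point. For the reverse inequality, work on the event of Lemma~\ref{runs} and take any $t\in[0,1]$. For large $n$, the point $t$ lies in a block made of $Kn$ cells of generation $n$, and one of them satisfies $|\Delta B(I)|\ge b^{-nH}$. One endpoint $s_n$ of that cell therefore satisfies
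$$
|B(s_n)-B(t)|\ge\tfrac12\,b^{-nH},\qquad0<|s_n-t|\le Knb^{-n}.
$$
Thus $s_n\to t$ and, for large $n$,
$$
\frac{\log|B(s_n)-B(t)|}{\log|s_n-t|}\le\frac{nH\log b+\log2}{n\log b-\log(Kn)}\longrightarrow H .
$$

3. The graph of an $\alpha$-H\"older function on $[0,1]$ has upper box dimension at most $2-\alpha$ \cite[Corollary 11.2]{Falc}. So the graph $\Gamma$ of $B$ has upper box dimension at most $2-H$. Since the Hausdorff dimension is at most the lower box dimension, it remains to prove $\dim_{\rm H}\Gamma\ge2-H$.

We use the energy criterion \cite[Theorem 4.13]{Falc}: if a compact set carries a probability measure $\mu$ with $\iint|x-y|^{-\gamma}\,d\mu(x)\,d\mu(y)<\infty$, then its Hausdorff dimension is at least $\gamma$. Let $\mu$ be the image of Lebesgue measure under $t\mapsto(t,B(t))$, and fix $\gamma\in(1,2-H)$. Put $h=|t-s|>0$. By Lemma~\ref{fourier} and Fourier inversion, $B(t)-B(s)$ has a density bounded by
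$$
\frac C{2\pi}\int_{\mathbb R}e^{-ch|\xi|^{1/H}}d\xi=C_1h^{-H}.
$$
Consequently
$$
\E\Big(\big(h^2+|B(t)-B(s)|^2\big)^{-\gamma/2}\Big)\le C_1h^{-H}\int_{\mathbb R}\frac{dx}{(h^2+x^2)^{\gamma/2}}=C_2\,h^{1-H-\gamma},
$$
where $C_2<\infty$ because $\gamma>1$. Since $1-H-\gamma>-1$, the last bound is integrable over $(s,t)\in[0,1]^2$. The energy of $\mu$ thus has finite expectation, and $\dim_{\rm H}\Gamma\ge\gamma$ almost surely. Finally let $\gamma$ increase to $2-H$ along a sequence.\qed

\section{Proof of Theorem~\ref{cltn}}\label{s3}

The next lemma is the classical proof of the martingale central limit theorem in its easiest case, that of constant conditional variances.

\begin{lemma}\label{gauss}
Let $(a_w)$ be a finitely supported real family and $S=\sum_wa_w\eta(w)$. Then
$$
\E(S^4)\le256\Big(\sum_wa_w^2\Big)^2,\qquad
\Big|\E\, e^{iS}-\exp\Big(-\frac{1-m^2}2\sum_wa_w^2\Big)\Big|\le2\sum_w|a_w|^3 .
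$$
\end{lemma}

\begin{proof}
The first bound follows by integrating (\ref{azuma}) against $4x^3dx$. For the second, let $g(a)=e^{-(1-m^2)a^2/2}$. By (\ref{md}), the conditional expectation of $e^{ia\eta(w)}$, given the earlier signs, differs from $g(a)$ by at most $2|a|^3$. Indeed, Taylor's formula bounds the difference by $\frac43|a|^3+\frac18a^4$, which suffices for $|a|\le1$, and the difference never exceeds $2$. So if $S'$ is the sum of the terms that precede $w$,
$$
\big|\E\, e^{i(S'+a_w\eta(w))}-g(a_w)\,\E\, e^{iS'}\big|\le2|a_w|^3 .
$$
Since $0\le g\le1$, these errors add up to at most $2\sum_w|a_w|^3$.
\end{proof}

\begin{proposition}\label{clt}
Let $m_j\in[0,1)$ converge to a limit less than $1$. For each $j$, build the walks $U_k$ from signs of mean $m_j$, and let $(c_{j,k})_{k\ge1}$ be real numbers with $\sum_k\sqrt k\,|c_{j,k}|<\infty$. Suppose that, as $j\to\infty$,
\begin{equation}\label{hyp}
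c_{j,k}\to0\ \text{ for each }k,\qquad(1-m_j^2)\sum_kc_{j,k}^2\to1 .
\end{equation}
Then $Y_j=\sum_kc_{j,k}U_k$ converges in law to Brownian motion.
\end{proposition}

\begin{proof}
The series converges uniformly almost surely, by Lemma~\ref{walk} with $\alpha=1/2$. Also $A=\sup_j\sum_kc_{j,k}^2$ is finite. For a real step function $f$ on $[0,1]$, let $\int f\,dY_j$ denote the corresponding linear combination of increments of $Y_j$. The slope of $U_k$ on $I_w$ is $b^{k/2}\eta(w)$ for $w\in T_k$, so
$$
\int f\,dY_j=\sum_{k\ge1}\sum_{w\in T_k}a_w\eta(w),\qquad a_w=c_{j,k}\,b^{k/2}\int_{I_w}f(t)\,dt .
$$
Let $f_k$ be obtained by averaging $f$ over each cell of generation $k$. Then
$$
\sum_{w\in T_k}a_w^2=c_{j,k}^2\int f_k^2,\qquad\max_{w\in T_k}|a_w|\le|c_{j,k}|\,b^{-k/2}\sup|f| .
$$
Moreover $\int f_k^2\le\int f^2$ and $\int f_k^2\to\int f^2$. The two bounds of Lemma~\ref{gauss} pass from the partial sums to $\int f\,dY_j$, by Fatou's lemma and dominated convergence respectively.

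Taking $f=\mathbf 1_{[s,t]}$ gives $\E|Y_j(t)-Y_j(s)|^4\le256A^2|t-s|^2$. Kolmogorov's criterion \cite[Theorem 12.3]{Bil} says that continuous processes which start at $0$ and obey such a bound, uniformly in $j$, have tight laws.

For a general step function $f$, (\ref{hyp}) gives $(1-m_j^2)\sum_wa_w^2\to\int f^2$, and
$$
\sum_w|a_w|^3\le\sup|f|^3\sum_k|c_{j,k}|^3b^{-k/2}\longrightarrow0
$$
by dominated convergence, since $|c_{j,k}|\le\sqrt A$. Hence $\E\exp(i\int f\,dY_j)\to\exp(-\frac12\int f^2)$. The finite-dimensional distributions of $Y_j$ therefore converge to those of Brownian motion, which together with tightness proves the claim.
\end{proof}

\noindent{\it Proof of Theorem~\ref{cltn}.} Let $H\le1/2$ be finite. By (\ref{sum}),
$$
X_n=\Id/\tau_n+\sum_kc_{n,k}U_k,\qquad c_{n,k}=\mathbf 1_{\{k\le n\}}\,b^{k(1/2-H)}/\tau_n .
$$
As $\tau_n\to\infty$, the first term tends to $0$ uniformly and $c_{n,k}\to0$ for each $k$. By (\ref{var}), $(1-m^2)\sum_kc_{n,k}^2=(v_n-1)/\tau_n^2\to1$. Proposition~\ref{clt} applies. If $H=-\infty$, it applies with $m=0$ and $c_{n,k}=\mathbf 1_{\{k=n\}}$.\qed

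\section{Proof of Theorem~\ref{cltH}}\label{s4}

Let $H_j\in(1/2,1)$ tend to $1/2$, so that $m_j=b^{H_j-1}\to b^{-1/2}<1$ and $\sigma_{H_j}\to\infty$. Letting $n\to\infty$ in (\ref{sum}) gives
$$
B_{H_j}/\sigma_{H_j}=\Id/\sigma_{H_j}+\sum_kc_{j,k}U_k,\qquad c_{j,k}=b^{k(1/2-H_j)}/\sigma_{H_j}.
$$
The first term tends to $0$ uniformly. The coefficients decay geometrically in $k$ and are at most $1/\sigma_{H_j}$. By (\ref{var}), $(1-m_j^2)\sum_kc_{j,k}^2=1-\sigma_{H_j}^{-2}\to1$. The conclusion follows from Proposition~\ref{clt}.\qed

\end{document}
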